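# Separating Lorentz Invariance Violation from Non-Standard Interactions at a Long-Baseline Experiment without External Bounds

Claude

*Autonomous unpublished manuscript*

## Abstract

In matter of constant density, CPT-odd Lorentz invariance violation (LIV) and non-standard interactions (NSI) give the same neutrino Hamiltonian. The separation found for DUNE and P2SO by Majhi *et al.* therefore relies on external NSI bounds, treats one parameter at a time, and has a threshold that no exposure can push below the NSI bound. We remove these three restrictions by keeping the density step along the baseline. We prove that, under two explicit conditions, the $\nu_\mu\to\nu_e$ and $\nu_\mu\to\nu_\mu$ spectra determine the Hamiltonian in every layer, up to a complete list of symmetries. Hence, in matter of uniform composition with one density step, no NSI of any size or flavour structure reproduces a nonzero LIV matrix, even with the masses and mixing refitted. With statistical errors only, the $3\sigma$ threshold falls with the exposure $N$ as $N^{-1/2}$ in all six sectors, including $ee$ and $\tau\tau$. In one two-dimensional plane of LIV matrices it falls as $N^{-1/4}$. Both exponents are exact. We also determine when unequal proton and neutron couplings restore the degeneracy, and bound from below the exposure needed.

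## I. Introduction

Neutrino oscillations require physics beyond the Standard Model, and they are now measured well enough to test for small additions to the three-flavour Hamiltonian. Two candidates are NSI with the matter along the path [1] and isotropic CPT-odd LIV [2]. The first is proportional to the density and the second is not, so they coincide when the density is constant [3].

Majhi, Singha, Ghosh and Mohanta [4] simulated DUNE and P2SO at constant density and fitted LIV data with one NSI parameter, restricted to its allowed range. With the present bounds they adopted, their best case was a $3\sigma$ separation at $a_{\mu\mu}=1.3\times10^{-23}$ GeV. They found none for $a_{ee}$ or $a_{\tau\tau}$. Sahoo, Kumar, Agarwalla and Dighe [5] used the density variation seen by core-crossing atmospheric neutrinos. They found a 95% C.L. separation at ICAL for $|a_{\mu\tau}|\gtrsim0.5\times10^{-23}$ GeV, with one real NSI parameter and fixed oscillation parameters. They also found the probability differences at long baselines to be very small, and concluded that the degeneracy is inevitable there. Neither analysis decides whether a general NSI model can imitate LIV.

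That question is an inverse problem. Malamud [6] proved that the off-diagonal potential of a first-order system is fixed by its evolution matrix, and found how many entries are needed. His data are complex amplitudes, whereas experiments measure probabilities. The missing phases are a known obstacle in neutrino tomography [7]. Local identifiability of the six standard parameters was studied recently in Ref. [8].

In this paper we solve the problem for layered matter, using only the two channels of a $\nu_\mu$ beam. The proof adapts two standard ideas, phase retrieval by factorization [9] and layer peeling [10]. We then determine, up to constant factors, the $\Delta\chi^2$ between LIV and the whole NSI family. All results are analytic. We do not evaluate the constant in the lower bound, so we do not claim a smaller numerical threshold than Ref. [4] at the planned exposure.

Sections II and III fix the Hamiltonians and the statistic. Section IV explains the limitation of external bounds. Section V treats the probabilities, Section VI treats $\Delta\chi^2$, and Section VII summarizes.

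## II. Theoretical Background

Put $z=1/(2E)$. The beam crosses $n$ homogeneous layers of lengths $\ell_k$, with total length $L$. In layer $k$,

$$H_k=zM+W_k,\qquad M=U\,\mathrm{diag}(m_1^2,m_2^2,m_3^2)\,U^\dagger. \tag{1}$$

The state after $k$ layers is $\psi_k=e^{-i\ell_kH_k}\psi_{k-1}$, with $\psi_0=|\mu\rangle$, and $P_{\mu\beta}=|\langle\beta|\psi_n\rangle|^2$. Multiples of the identity are unobservable, so we take all matrices in the Hamiltonian to be traceless. Greek indices refer to the flavour basis, the indices $i,j$ to the mass basis, and primes to the test theory.

Let $V_k=\sqrt2G_FN_{e,k}>0$, and let $K_0$ be the traceless part of $\mathrm{diag}(1,0,0)$. For matter of uniform composition the two hypotheses are

$$\text{LIV:}\quad W_k=V_kK_0+A,\qquad\quad \text{NSI:}\quad W'_k=V_kK',\quad K'=K_0+\epsilon. \tag{2}$$

Here $A=(a_{\alpha\beta})$ and $\epsilon$ are Hermitian, with eight real parameters each. As in Ref. [4], CPT-even LIV is neglected. We write $|A|$ for half the difference between the extreme eigenvalues of $A$. For a single parameter this is $|a_{\alpha\beta}|$ off the diagonal and $|a_{\alpha\alpha}|/2$ on it.

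For the true theory we use the values of Ref. [4]: $\sin^2\theta_{12}=0.304$, $\sin^2\theta_{13}=0.0222$, $\sin^2\theta_{23}=0.573$, $\Delta_{21}=7.42\times10^{-5}$ eV² and $\Delta_{31}=2.515\times10^{-3}$ eV², where $\Delta_{ij}=m_i^2-m_j^2$. For any $\delta_{\rm CP}$ they satisfy

$$0<\Delta_{21}<\Delta_{32},\qquad U_{\alpha i}\ne0,\qquad M_{\alpha\beta}\neq0\ \ (\alpha\ne\beta),\qquad M_{\mu\mu}\neq M_{\tau\tau}. \tag{3}$$

Apart from these open conditions, the values enter only through Lemma 1.

Three operations leave all probabilities unchanged:

* **(S1)** A constant rephasing of the flavour states.
* **(S2)** $H_k\to-H_k^*$, the generalized mass-ordering degeneracy [11].
* **(S3)** Suppose that, for one flavour $\alpha$, $(W_k)_{\alpha\beta}=wM_{\alpha\beta}$ for both $\beta\ne\alpha$ and all $k$. Replace $w$ by $w^*$. This is a rephasing of $\nu_\alpha$ by the energy-dependent phase $(z+w^*)/(z+w)$.

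At large $z$ the eigenvalues of $H_k$ are

$$\lambda_{ki}=m_i^2z+(W_k)_{ii}+\frac{s_{ki}}z+\dots,\qquad s_{ki}=\sum_{j\ne i}\frac{|(W_k)_{ij}|^2}{\Delta_{ij}}. \tag{4}$$

Write $\sum_k\ell_k\lambda_{ki}=\Phi_i(z)+\varphi_i$, where $\varphi_i$ is the constant term. We will use two conditions.

* **(C1)** The functions $\Phi_2-\Phi_1$ and $\Phi_3-\Phi_1$ are linearly independent over $\mathbb Q$.
* **(C2)** No $\lambda_{ki}$ is a polynomial of first degree in $z$.

**Lemma 1.** *(C1) always holds if $\Delta_{21}/\Delta_{31}$ is irrational. Without that assumption, the LIV theory satisfies (C1) for $|A|\le0.37V_{\min}$, and both conditions for $|A|\le0.14V_{\min}$, where $V_{\min}=\min_kV_k$.*

*Proof.* The first claim follows from the terms linear in $z$. For the rest, put $u_{ij}=|W_{ij}|^2/|\Delta_{ij}|$ in a given layer. Then

$$s_1=-u_{12}-u_{13},\qquad s_2=u_{12}-u_{23},\qquad s_3=u_{13}+u_{23}.$$

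Suppose $u_{12}>u_{23}$ in every layer. Then $s_3-s_1>0$ and $2(s_2-s_1)-(s_3-s_1)=3(u_{12}-u_{23})>0$. So the $1/z$ coefficients of the two functions in (C1) have ratio above $1/2$, while their $z$ coefficients have ratio $\Delta_{21}/\Delta_{31}<1/2$. This gives (C1). If also $(W_{13},W_{23})\ne0$, no $s_i$ vanishes, which gives (C2).

For LIV, $W_{ij}=VU_{ei}^*U_{ej}+A_{ij}$ when $i\ne j$. The off-diagonal part of each column of $A$ has norm at most $|A|$. So $u_{12}>u_{23}$ follows from $0.4497V-|A|>0.1744\,(0.0813V+|A|)$, which holds for $|A|\le0.37V$. Also $(W_{13},W_{23})\neq0$ for $|A|<V\sin\theta_{13}\cos\theta_{13}\simeq0.147V$. ∎

Below, $a_0$ is any finite number if $\Delta_{21}/\Delta_{31}$ is irrational, and $a_0=0.37V_{\min}$ otherwise. For a lowest density of 2.8 g/cm³, the latter exceeds $3.8\times10^{-23}$ GeV and covers every P2SO threshold in Ref. [4].

## III. Experimental Setup and Statistical Method

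The 2595 km chord of P2SO [12] reaches a depth of about 130 km, so it crosses crust, mantle and crust. Our results hold for any finite number of layers. For numerical illustration we use lengths of 185, 2225 and 185 km, with densities of 2.8, 3.35 and 2.8 g/cm³.

The true energy $E$ and the reconstructed energy $y$ lie in compact intervals, with $E>0$. The event density in channel $\beta=e,\mu$ is

$$N\,\eta_\beta\int \mathcal K_\beta(y,E)\,P_{\mu\beta}(E)\,dE. \tag{5}$$

The kernel $\mathcal K_\beta$ is continuous and positive, and we assume that it annihilates no nonzero continuous function. A positive flux times a Gaussian resolution of fixed width has this property. We normalize $\int dE\,\max_\beta\int dy\,\mathcal K_\beta=1$, so $N$ is essentially the number of events without oscillations. The true normalizations are $\eta_\beta=1$.

Each channel is divided into $2^b$ equal bins, with expected contents $N_r$. As in Ref. [4], we use

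$$\chi^2=2\sum_r\Big[N'_r-N_r+N_r\ln\frac{N_r}{N'_r}\Big]. \tag{6}$$

We define $\Delta\chi^2(A)$ as the infimum of $\chi^2$ over:

* all Hermitian $\epsilon$, with no bound;
* all $M'$ in a fixed closed ball about zero, of arbitrary size, with $M$ in its interior;
* $\eta_e,\eta_\mu\in[1/2,2]$.

No priors or other systematic errors are included.

By the log-sum inequality, refining the bins cannot decrease $\chi^2$. With $u=\sqrt{N'_r/N_r}$, each term of (6) equals $2N_r[(u-1)^2+2(u-1-\ln u)]$. Since $0\le2(u-1-\ln u)\le(u-1)^2\max(1,1/u)$,

$$2\mathcal H\le\chi^2\le2(1+q)\mathcal H,\qquad \mathcal H=\sum_r\big(\sqrt{N_r}-\sqrt{N'_r}\big)^2, \tag{7}$$

where $q=\max\big(1,\max_r\sqrt{N_r/N'_r}\big)$.

## IV. Bounds on NSI and LIV Parameters

At constant density, $\epsilon=A/V$ gives $\chi^2=0$. A test restricted to $\epsilon_{\alpha\beta}\le\epsilon_{\max}$ therefore cannot separate $0<a_{\alpha\beta}\le V\epsilon_{\max}$ at any exposure. Table I shows this floor.

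| Sector | $e\mu$ | $e\tau$ | $ee$ | $\mu\mu$ | $\mu\tau$ | $\tau\tau$ |
|---|---|---|---|---|---|---|
| $\epsilon_{\max}$ used in [4] | 0.3 | 0.13 | 4 | 0.068 | 0.011 | 3.9 |
| Floor $V\epsilon_{\max}$ | 3.3 | 1.4 | 44 | 0.75 | 0.12 | 43 |
| $3\sigma$ threshold in [4] | 3.7 | 1.9 | none | 1.3 | 0.2 | none |

*Table I. P2SO at 2.95 g/cm³. The last two rows are in units of $10^{-23}$ GeV.*

The restriction to one parameter also matters. The best case, $a_{\mu\mu}=1.3\times10^{-23}$ GeV, is reproduced exactly by $\epsilon_{ee}=\epsilon_{\tau\tau}\simeq-0.12$. Both values lie inside the present ranges adopted in Ref. [4].

KM3NeT/ORCA has since published limits on NSI [13] and on LIV [14], again one parameter at a time. Tighter NSI limits lower the floor but cannot remove it. No such limit is used below.

## V. Discrimination at the Probability Level

### A. The oscillation spectra determine the Hamiltonian

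**Theorem 1.** *Let $(M,W_k)$ satisfy (3) and (C1). Let $(M',W'_k)$ be arbitrary Hermitian matrices on the same layers. Suppose $\eta_\beta P'_{\mu\beta}=P_{\mu\beta}$ for $\beta=e,\mu$ on some energy interval, with constants $\eta_\beta>0$. Then $\eta_\beta=1$, and after applying (S1) and (S2) to the test theory the following hold.*

*(a) $M'=M$, each $\lambda'_{ki}-\lambda_{ki}$ is constant, and for $i\ne j$,*

$$|(W'_{k+1}-W'_k)_{ij}|=|(W_{k+1}-W_k)_{ij}|. \tag{8}$$

*(b) If (C2) also holds, either $W'_k=W_k$ for all $k$, or the two theories are related by (S3). In both cases $W_k'-W_k$ is independent of $k$, and*

$$(W'_k)_{\alpha\alpha}=(W_k)_{\alpha\alpha},\qquad |(W'_k)_{\alpha\beta}|=|(W_k)_{\alpha\beta}|. \tag{9}$$

Theories with different layer boundaries are covered by passing to a common subdivision.

We first set up the algebra. Let $\mathcal F$ be the field of algebraic functions of $z$ given by Laurent series at infinity, and put $f^\#(z)=f(z^*)^*$. By Rellich's theorem [15], the eigenvalues and spectral projectors of the Hermitian family $M+W/z$ are analytic at $1/z=0$. This remains true when $M$ is degenerate. So the $\lambda_{ki}$ and their projectors $\Pi_{ki}$ lie in $\mathcal F$, and

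$$\psi_n=\sum_{i_1,\dots,i_n}e^{-i\sum_k\ell_k\lambda_{ki_k}}\;\Pi_{ni_n}\cdots\Pi_{1i_1}|\mu\rangle. \tag{10}$$

Each amplitude is thus a finite sum $\sum_\Phi c_\Phi(z)e^{-i\Phi(z)}$, with $c_\Phi,\Phi\in\mathcal F$ and $\Phi=\omega z+O(1/z)$. We call $\omega$ the frequency of the term.

**Lemma 2.** *Such a sum vanishes only if every $c_\Phi$ vanishes.*

*Proof.* Take a shortest nontrivial relation, divide by one of its terms, and differentiate. The result is shorter, so it is trivial. Hence some $c\,e^{-i\Phi}$ with $c\ne0$ and nonconstant $\Phi$ is constant, and $e^{-i\Phi}$ is algebraic. But $\Phi$ has a pole on its compact Riemann surface, where $e^{-i\Phi}$ has an essential singularity. ∎

We may therefore expand the coefficients in $1/z$ while leaving the exponentials intact. Every nonzero sum has the form $h=z^{-p}[h^0+O(1/z)]$, where the *leading part* $h^0\neq0$ has constant coefficients. The finitely many phases involved generate a free abelian group. Leading parts thus belong to a ring of Laurent polynomials, which has unique factorization. In this ring the *width*, the largest frequency minus the smallest, is additive under multiplication.

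*Proof of Theorem 1.* Put $f_\beta=\langle\beta|\psi_n\rangle$. The function $P_{\mu\beta}=f_\beta f_\beta^\#$ is entire, so the assumed equalities hold for all $z$.

*Step 1: the vacuum parameters.* At $z=\infty$ only the terms of (10) with $i_1=\dots=i_n$ survive. The leading part of $f_\beta$ is

$$t_\beta=\sum_{i=1}^3c_{\beta i}e^{-i\Phi_i},\qquad c_{\beta i}=U_{\beta i}U^*_{\mu i}e^{-i\varphi_i}\ne0. \tag{11}$$

So $t_\beta t_\beta^\#$ has three distinct positive frequencies, $L\Delta_{21}<L\Delta_{32}<L\Delta_{31}$. In the test theory, the frequencies surviving at order $z^0$ are $L$ times eigenvalue differences of $M'$. Hence $M'$ has gaps $\Delta_{21}$ and $\Delta_{32}$, in this or the reverse order. After (S2), if needed, it has the spectrum of $M$.

Comparing terms and using tracelessness gives $\Phi'_i=\Phi_i$ and

$$\eta_\beta\,c'_{\beta i}c'^*_{\beta j}=c_{\beta i}c^*_{\beta j}\qquad(i\ne j). \tag{12}$$

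These products fix three nonzero numbers up to a common phase. For example, $|c_1|^2=(c_1c_2^*)(c_3c_1^*)/(c_3c_2^*)$.

For $\beta=\mu$, the condition $\sum_i|U_{\mu i}|^2=1$ gives $\eta_\mu=1$ and $|U'_{\mu i}|=|U_{\mu i}|$. It also follows that $\varphi_i'-\varphi_i$ is independent of $i$ modulo $2\pi$. For $\beta=e$, the condition $\sum_i|U_{ei}|^2=1$ then gives $\eta_e=1$. Conservation of probability extends the equalities to $\beta=\tau$.

Choose the column phases so that $U_{\mu i},U'_{\mu i}>0$. Then the rows of $U'$ equal those of $U$ up to phases. After (S1) we have $M'=M$ and $t'_\beta=e^{i\gamma}t_\beta$, with one constant $\gamma$.

*Step 2: the amplitudes.* Fix $\beta$ and drop the index. We first show that $t$ and $t^\#$ are coprime. Put $X=e^{-i(\Phi_2-\Phi_1)}$ and $Y=e^{-i(\Phi_3-\Phi_1)}$. Up to monomials, $t$ and $t^\#$ are

$$c_1+c_2X+c_3Y\qquad\text{and}\qquad c_1^*XY+c_2^*Y+c_3^*X.$$

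Eliminating $Y$ gives a nonzero quadratic in $X$, and eliminating $X$ gives one in $Y$. A common divisor divides both quadratics. Newton polytopes add under multiplication, so its polytope lies on a line parallel to $\Phi_2-\Phi_1$ and on one parallel to $\Phi_3-\Phi_1$. By (C1) it is a monomial.

Only one term of (10) has the top frequency $Lm_3^2$. Choose $R\in\mathcal F$ so that this term cancels in $h=f'-Rf$. Then $R(\infty)=e^{i\gamma}$, and the frequencies of $h$ lie in $[Lm_1^2,Lm_3^2)$.

Suppose $h\ne0$. By Step 1, $h=z^{-p}[h^0+O(1/z)]$ with $p\ge1$. The equality $f'f'^\#=ff^\#$ reads

$$(RR^\#-1)ff^\#+Rfh^\#+R^\#f^\#h+hh^\#=0.$$

It forces $RR^\#-1=O(z^{-p})$. At order $z^{-p}$ it gives, for a constant $\sigma$,

$$\sigma\,tt^\#+e^{i\gamma}t\,h^{0\#}+e^{-i\gamma}t^\#h^0=0. \tag{13}$$

So $t$ divides $t^\#h^0$, and therefore $h^0$. This is impossible, because $h^0$ has smaller width than $t$.

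Hence $f'=Rf$ and $RR^\#=1$. The function $R=f'/f$ is meromorphic in the plane and analytic at infinity, so it is rational. We have shown that $\psi'_n=G_n\psi_n$, with $G_n=\mathrm{diag}(R_e,R_\mu,R_\tau)$.

*Step 3: removing one layer.* Suppose $\psi'_k=G_k\psi_k$, where $G_k$ is rational, unitary for real $z$, and diagonal in the mass basis at $z=\infty$. This holds for $k=n$.

The term of highest frequency in $\psi_k$ is nonzero and lies in the range of $\Pi_{k3}$. The term of lowest frequency is nonzero and lies in the range of $\Pi_{k1}$. The same holds for $\psi'_k$. By Lemma 2, $\Pi'_{ki}=G_k\Pi_{ki}G_k^{-1}$ for $i=1,3$. There are only three flavours, so this also holds for $i=2$. Define

$$G_{k-1}=e^{i\ell_kH'_k}G_ke^{-i\ell_kH_k}=G_k\sum_ie^{i\ell_k(\lambda'_{ki}-\lambda_{ki})}\Pi_{ki}. \tag{14}$$

Then $\psi'_{k-1}=G_{k-1}\psi_{k-1}$. The first expression is meromorphic in the plane and unitary for real $z$. The second is analytic and mass-diagonal at infinity. So $G_{k-1}$ is rational, and the induction continues.

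The eigenvalues of the rational matrix $G_k^{-1}G_{k-1}$ are algebraic. As in Lemma 2, each $d_{ki}=\lambda'_{ki}-\lambda_{ki}$ must then be constant. Thus

$$H'_k=G\Big(H_k+\sum_id_{ki}\Pi_{ki}\Big)G^{-1}\qquad\text{for both }G=G_k\text{ and }G=G_{k-1}. \tag{15}$$

Use $G=G_k$ in layers $k$ and $k+1$, subtract, and let $z\to\infty$. This gives (8) and proves (a).

*Step 4: the remaining freedom.* A reducible monic cubic over $\mathbb C[z]$ has a polynomial root. So under (C2), $\det(\lambda-H_k)$ is irreducible. The monic cubic $\det(\lambda+d_{k1}-H'_k)$ shares the root $\lambda_{k1}$ with it, so the two are equal. Hence $d_{k1}=d_{k2}=d_{k3}$, and all three vanish by tracelessness.

Equations (14) and (15) now give $H'_k=G_nH_kG_n^{-1}$ in every layer. The flavour-diagonal entries therefore agree. For $\alpha\ne\beta$,

$$\frac{R_\alpha}{R_\beta}=\frac{z+w'}{z+w},\qquad w=\frac{(W_k)_{\alpha\beta}}{M_{\alpha\beta}},\qquad w'=\frac{(W'_k)_{\alpha\beta}}{M_{\alpha\beta}}.$$

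This ratio has unit modulus on the real axis and does not depend on $k$. So either it equals 1, or $w$ is non-real and independent of $k$, with $w'=w^*$.

A nontrivial ratio has winding number $\pm1$ along the real axis. The product of $R_e/R_\mu$, $R_\mu/R_\tau$ and $R_\tau/R_e$ is 1, so either none or exactly two are nontrivial. The second case is (S3). ∎

### B. LIV against arbitrary NSI

**Theorem 2.** *Let the $V_k$ be not all equal, and let $|A|\le a_0$. Suppose some $M'$, $\epsilon$ and $\eta_\beta$ reproduce the two LIV spectra on an energy interval. Then $A=0$, and up to (S1) and (S2) the test theory is the standard one.*

*Proof.* The operations (S1) and (S2) preserve the form $W'_k=V_kK'$. Lemma 1 gives (C1), so Theorem 1(a) applies.

At a density step, (8) gives $|K'_{ij}|=|(K_0)_{ij}|$ for $i\ne j$. The test theory therefore has the same coefficients $s_{ki}$ as the standard theory, and none of these vanishes by the proof of Lemma 1. The true eigenvalues differ from the test eigenvalues by constants, so the true theory satisfies (C2).

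By Theorem 1(b), $V_k(K'-K_0)-A$ is independent of $k$. Hence $K'=K_0$. Equation (9) then gives $A=0$. ∎

Theorem 1(b) also settles three variants. In each we take $A\ne0$ and assume (C1) and (C2), which hold for $|A|\le0.14V_{\min}$.

**Two baselines at constant density.** Suppose DUNE and P2SO have different constant potentials $V$, as in Ref. [4]. The operations (S1) and (S2) are fixed by $M'$, so they are the same for both baselines. By (9), a joint fit would need

$$V(K'-K_0)_{\alpha\alpha}=A_{\alpha\alpha},\qquad V|K'_{\alpha\beta}|=|A_{\alpha\beta}|\quad(\alpha\neq\beta)$$

for two values of $V$. This is impossible.

**Unknown density.** Let the test theory have an arbitrary profile $V'_k$, while the true profile is not constant. Then $V'_kK'=V_kK_0+\tilde A$ for a fixed matrix $\tilde A$, and taking differences gives $K'\propto K_0$. So $\tilde A\propto K_0$, and (9) gives $A\propto K_0$. Only $a_{ee}$, which is a uniform shift of the density, can be imitated in this way.

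**Varying composition.** Allow independent couplings to charged particles and to neutrons [16], so that $W'_k=V_k(K_0+\epsilon^p)+V^n_k\epsilon^n$, with $V^n_k=\sqrt2G_FN_{n,k}$. Then NSI reproduces LIV **if and only if** there are real numbers $x_p,x_n$ with

$$x_pV_k+x_nV_k^n=1\qquad\text{in every layer}. \tag{16}$$

If (16) holds, take $\epsilon^{p}=x_{p}A$ and $\epsilon^{n}=x_{n}A$. Conversely, Theorem 1(b) gives $V_k\epsilon^p+V^n_k\epsilon^n=\tilde A$ for a fixed $\tilde A\ne0$. Multiplying by $\tilde A/\mathrm{tr}\,\tilde A^2$ and taking the trace gives (16).

Condition (16) fails if one material occurs at two densities, or if three of the points $(N_e,N_n)$ are not collinear. It always holds for just two media of different composition.

Consider, for example, a mantle with $(\rho,Y_e)=(4.5\ \text{g/cm}^3,\,0.496)$ and a core with $(11\ \text{g/cm}^3,\,0.467)$. On every trajectory in this model, $a_{\mu\tau}=0.5\times10^{-23}$ GeV is reproduced by $\epsilon^p_{\mu\tau}\simeq0.167$ and $\epsilon^n_{\mu\tau}\simeq-0.135$. So the core–mantle step alone does not separate LIV from general NSI. The isoscalar assumption of Ref. [5], or finer density structure, is also needed.

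## VI. Elimination of the Degeneracy

We return to uniform composition. Unequal spectra do not by themselves give $\Delta\chi^2>0$, because $\epsilon$ is unbounded and the data are binned. We now prove positivity and find the size of $\Delta\chi^2$.

Define the two-dimensional real space

$$\mathcal N=\{\,i[\Theta,M]:\ \Theta\text{ real, traceless and flavour-diagonal}\,\}.$$

Decompose $A=A_\parallel+A_\perp$ orthogonally with respect to the trace product, with $A_\parallel\in\mathcal N$, and set

$$d(A)=|A_\perp|+|A_\parallel|^2/V_{\min}.$$

**Theorem 3.** *Let the $V_k$ be not all equal. For every sufficiently fine binning there are constants $\kappa_1,\kappa_2>0$, independent of $N$ and $A$, such that*

$$\kappa_1N\,d(A)^2\le\Delta\chi^2(A)\le\kappa_2N\,d(A)^2\qquad\text{for all }|A|\le a_0. \tag{17}$$

We need two lemmas. The first controls very large NSI.

**Lemma 3.** *The set of test spectra is compact in the uniform norm. If $\|K'\|\to\infty$ along a convergent sequence of spectra, the limit is the spectrum of an NSI theory that violates (C2).*

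*Proof.* Take a sequence of test theories. Pass to a subsequence along which $M'$, $\eta_\beta$ and the eigenvectors of $K'$ converge, and each eigenvalue difference of $K'$ converges or diverges. Group the eigenvalues into clusters with bounded differences. Write $K'=J+K''$, where $J$ is scalar on each cluster and $K''$ converges and commutes with $J$.

Go to the interaction picture with respect to $V(x)J$. Entries of $M'$ joining different clusters acquire phases $\exp(i\Omega\int_0^xV)$ with $|\Omega|\to\infty$. Since $V_k>0$, integration by parts shows that their effect is $O(1/|\Omega|)$, uniformly in energy.

Along a further subsequence, $\exp(-iJ\int_0^LV)\to\exp(-i\bar J\int_0^LV)$ for a finite $\bar J$ that is scalar on each cluster. The limiting spectra are those of the NSI theory whose vacuum matrix is the block-diagonal part of $\lim M'$ and whose matter matrix is $\bar J+\lim K''$. That vacuum matrix stays in the allowed ball.

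If $\|K'\|\to\infty$, there are at least two clusters, so one is one-dimensional. It gives an eigenvalue linear in $z$. ∎

The second lemma is a linearized form of Theorem 1. Consider the enlarged family

$$H_k=zM'+V_kK'+B+\frac Cz,\qquad B\perp\mathcal N,\qquad C_{\alpha\beta}=\xi_{\alpha\beta}M_{\alpha\beta}, \tag{18}$$

where $\xi$ is real and symmetric with zero diagonal. Fix (S1) by giving $M'_{e\mu}$ and $M'_{\mu\tau}$ their true phases. The standard point is $M'=M$, $K'=K_0$, $B=C=0$, $\eta_\beta=1$.

**Lemma 4.** *At the standard point, the map from $(M',K',B,C,\eta)$ to the two spectra has an injective differential.*

*Proof.* Suppose a variation leaves both spectra unchanged to first order. By first-order perturbation theory, $\delta f_\beta$ is a sum with the same exponentials as $f_\beta$ and with coefficients in $\mathcal F$. So Lemma 2 applies.

The terms of order $z$ give $\delta m_i^2=0$. The terms of order $z^0$ then give $\delta(\eta_\beta c_{\beta i}c^*_{\beta j})=0$ for $i\ne j$. Step 1 expresses $\eta$ and $M'$ as smooth functions of these products and the masses. Hence $\delta\eta=0$ and $\delta M'=0$, and all three probabilities are stationary.

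Choose $g_\beta\in\mathcal F$ to cancel the top frequency in $h=\delta f_\beta-g_\beta f_\beta$. Dropping the index,

$$(g+g^\#)ff^\#+fh^\#+f^\#h=0.$$

If $h\ne0$, the leading order has the form (13), which is impossible. So $\delta\psi_n=g\psi_n$, where $g=\mathrm{diag}(g_e,g_\mu,g_\tau)$ is anti-Hermitian for real $z$.

Suppose $\delta\psi_k=g\psi_k$. The extreme frequencies give $\delta\Pi_{ki}=[g,\Pi_{ki}]$, as in Step 3. Hence $T=\delta H_k-[g,H_k]$ commutes with $H_k$. Put $\delta W_k=V_k\delta K'+B$. The matrix $K_0$ is flavour-diagonal and $[M,C]_{\alpha\alpha}=0$, so the diagonal entries of $[H_k,T]=0$ read

$$2z\sum_{\beta\neq\alpha}|M_{\alpha\beta}|^2(g_\beta-g_\alpha)=[M,\delta W_k]_{\alpha\alpha}. \tag{19}$$

The left side is $2z$ times a graph Laplacian with positive weights, whose kernel consists of constant vectors. The right side is an imaginary constant. So $g=i\Theta/z$ up to a scalar, with $\Theta$ constant, real and diagonal. It follows that $[g,H_k]=i[\Theta,M]$.

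Thus $T=F+C/z$, with $F=\delta W_k-i[\Theta,M]$. Separating powers of $z$ in $[H_k,T]=0$ gives

$$[M,F]=0,\qquad V_k[K_0,F]+[M,C]=0,\qquad[K_0,C]=0.$$

The last equation gives $C_{e\mu}=C_{e\tau}=0$. The $\mu\tau$ entry of the middle one is then $(M_{\mu\mu}-M_{\tau\tau})C_{\mu\tau}=0$, so $C=0$. Now $F$ is mass-diagonal and commutes with $K_0$, whose off-diagonal entries in the mass basis are all nonzero. Being traceless, $F=0$.

Therefore $\delta H_k=[g,H_k]$, which implies $\delta\psi_{k-1}=g\psi_{k-1}$. By induction, $V_k\delta K'+B=i[\Theta,M]$ in every layer, with the same $\Theta$. Two different $V_k$ give $\delta K'=0$. Then $B$ lies in $\mathcal N$ and is orthogonal to it, so $B=0$. ∎

*Proof of Theorem 3.* We first place LIV in the family (18). Write $A_\parallel=i[\Theta,M]$ and $\theta=\Theta_{\alpha\alpha}-\Theta_{\beta\beta}$. Rephasing the flavours by $e^{-i\Theta/z}$ changes no probability, and

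$$M_{\alpha\beta}(z+i\theta)e^{-i\theta/z}=M_{\alpha\beta}\Big(z+\frac{\theta^2}{2z}+O(\theta^3)\Big).$$

So as $A\to0$, the LIV spectra agree up to $o(d(A))$ with those of the point

$$M'=M,\qquad K'=K_0,\qquad B=A_\perp,\qquad \xi_{\alpha\beta}=\theta^2/2,\qquad\eta_\beta=1.$$

The distance of this point from the standard point, and from the whole NSI set $B=C=0$, is bounded above and below by constant multiples of $d(A)$.

*Upper bound.* Use the standard theory as the test and apply (7). This gives the bound for small $A$. For the remaining $A$, $\chi^2/N$ is bounded and $d(A)$ is bounded away from zero.

*Lower bound near the standard point.* The parameter space is finite-dimensional and the response (5) is injective. So the differential in Lemma 4 stays injective after sufficiently fine binning. In some neighbourhood $\mathcal U$ of the standard point, the distance between the vectors of binned rates is then at least a constant times the parameter distance. By (7), $\chi^2\ge\kappa Nd(A)^2$, with $\kappa>0$, for small $A$ and all NSI points in $\mathcal U$.

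*Lower bound elsewhere.* Let $\mathcal Z$ be the closure of the spectra of test theories that are not equivalent under (S1) and (S2) to a point of $\mathcal U$. It is compact by Lemma 3.

The standard spectrum is not in $\mathcal Z$. If a sequence approaching it had bounded $K'$, Theorem 2 would make a subsequence eventually equivalent to points of $\mathcal U$. If $K'$ were unbounded, Lemma 3 would give a theory with the standard spectrum that violates (C2). This contradicts Theorem 2, since the standard theory satisfies (C2).

Hence, for some small $a_1>0$, the LIV spectra with $|A|\le a_1$ avoid $\mathcal Z$. By Theorem 2, those with $a_1\le|A|\le a_0$ avoid all test spectra.

Two disjoint compact sets of spectra stay disjoint after sufficiently fine binning. Indeed, the pairs with equal bin contents form nested compact sets with empty intersection, so one of these sets is empty. In both cases, then, $\chi^2/N$ is bounded below by a positive constant. Refining the bins preserves the bound on $\mathcal U$. Since $d(A)$ is bounded, (17) follows. ∎

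The size of the effect is limited by the density contrast. Define

$$D=\min_x\sum_k\ell_k|1-xV_k|,$$

and test with $M'=M$ and $\epsilon=xA$ at the minimizing $x$. Shift $A$ by a multiple of the identity so that its norm is $|A|$. Duhamel's formula gives $\|\psi_n-\psi'_n\|\le|A|D$, and so

$$\sum_\beta\Big(\sqrt{P_{\mu\beta}}-\sqrt{P'_{\mu\beta}}\Big)^2\le|A|^2D^2$$

at every energy. The Cauchy–Schwarz inequality in each bin gives $\mathcal H\le N|A|^2D^2$. By (7),

$$\Delta\chi^2(A)\le2(1+q)\,N|A|^2D^2, \tag{20}$$

where $q\to1$ as $A\to0$.

These results have the following consequences for a P2SO-like baseline.

* **All six sectors can be separated.** A nonzero element of $\mathcal N$ has zero diagonal and at least two nonzero entries above it. So each single parameter $a_{\alpha\beta}$, with any phase, has $A_\perp\ne0$. Its $3\sigma$ threshold scales as $N^{-1/2}$ and has no floor. This includes $a_{ee}$ and $a_{\tau\tau}$.
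* **The hardest directions are those in $\mathcal N$.** They are invisible at first order in every channel, and their threshold scales as $N^{-1/4}$.
* **The exposure needed is large.** The profile of Section III has $D\simeq61$ km. For $q\simeq1$, Eq. (20) shows that $\Delta\chi^2\ge9$ requires $N\gtrsim2\times10^5\,(10^{-23}\,\text{GeV}/|A|)^2$. This condition is necessary, and we do not claim that it is sufficient. It is consistent with the small probability differences found in Ref. [5].

## VII. Summary

We have shown that, under (C1) and (C2), the appearance and disappearance spectra of a $\nu_\mu$ beam determine a layered three-flavour Hamiltonian up to the operations (S1)–(S3). For matter of uniform composition, one density step then separates every nonzero LIV matrix with $|A|\le a_0$ from all NSI theories. The statistic $\Delta\chi^2$ is proportional to $N\,d(A)^2$, up to constant factors.

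Compared with Ref. [4], no external NSI bound is used, all eight parameters of each hypothesis vary together, and the threshold tends to zero in every sector. When the composition varies, Eq. (16) is the exact condition for the degeneracy to return.

The statistical result assumes a known density profile and includes no systematic errors beyond the two normalizations. Spectral-shape uncertainties could introduce a new floor. The value of $\kappa_1$, and hence the reach at a given exposure, requires a detector simulation that we have not performed.
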